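\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title[A Fej\'er--Riesz theorem for classes of operator tuples]{A Fej\'er--Riesz theorem for arbitrary classes of operator tuples}
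\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be a bounded class of operator tuples which is closed under direct sums. We prove that a noncommutative polynomial with operator coefficients is nonnegative on a norm neighbourhood of $\cK$ if and only if it factors as $y^*hy$ with $h$ quadratic and strictly positive on $\cK$. No convexity is assumed. This yields a factorization theorem for all basic open free semialgebraic sets and a local criterion for sums of hermitian squares in every finitely presented archimedean $*$-algebra. Degree bounds independent of the size of the coefficients hold exactly when the enveloping $C^*$-algebra has the local lifting property. We also show that the Fej\'er--Riesz theorem for one isometry fails for two commuting isometries.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\cP=\dC\langle x_1,\dots,x_g\rangle$ is the free unital $*$-algebra with hermitian generators $x_j$. An \emph{operator polynomial} is a finite sum $f=\sum_w f_w\otimes w$ over words $w$, where the $f_w$ are bounded operators between two fixed Hilbert spaces. If these spaces are finite dimensional, $f$ is a \emph{matrix polynomial}. A \emph{tuple} $X$ consists of bounded selfadjoint operators $X_1,\dots,X_g$ on a Hilbert space $\cH_X\neq\{0\}$. We put $\norm{X}=\max_j\norm{X_j}$ and $f(X)=\sum_wf_w\otimes w(X)$.

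The classical Fej\'er--Riesz theorem combines two facts. First, the zeros of a nonnegative trigonometric polynomial can be split off as a hermitian square. Second, the strictly positive factor that remains is a hermitian square. The second fact has a very general noncommutative counterpart, the archimedean Positivstellensatz of Helton and McCullough \cite{hm}, see also \cite{s}. Polynomials with zeros, on the other hand, have been treated case by case. Exact sum of squares theorems are known for the free algebra \cite{h,m}, for spherical isometries \cite{hmp}, for the algebra of one isometry, where Savchuk and Schm\"udgen \cite{ss} obtain a single square, for virtually free groups \cite{nt}, and for free products of finite dimensional $C^*$-algebras \cite{jklm}. They are also known for polynomials that are nonnegative on a \emph{convex} set of tuples \cite{hkm,jkm}. For general algebras such theorems are false, and positivity can even be undecidable \cite{msz}.

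The purpose of this paper is to prove a general counterpart of the first fact. A \emph{bounded class} is a nonempty class $\cK$ of tuples, closed under finite direct sums, such that $\norm{X}\leq R$ for some $R\geq1$ and all $X\in\cK$. It need not be convex or semialgebraic. It may consist of matrices only, or of the finite multiples of a single tuple. Let $\cK^\delta$ be the class of tuples $Y$ such that $\cH_Y=\cH_X$ and $\norm{Y-X}\leq\delta$ for some $X\in\cK$. We call $f$ \emph{nonnegative near $\cK$} if there is $\delta>0$ such that $f(Y)\geq0$ for all $Y\in\cK^\delta$. The main result reads as follows.

\begin{thm}\label{main}
Let $\cK$ be a bounded class and let $f=f^*\in\cB(\cE)\otimes\cP$ have degree at most $2d+1$. The following are equivalent:\\
(i) $f=y^*hy$ for operator polynomials $y$ and $h=h^*$ such that $h(X)\geq I$ for all $X\in\cK$.\\
(ii) $f$ is nonnegative near $\cK$.\\
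If $f$ is nonnegative on $\cK^\delta$, one can choose $y$ of degree at most $d$ and
\begin{equation}\label{pencil}
h=h_0+h_1x_1+\dots+h_gx_g+h_{g+1}(x_1^2+\dots+x_g^2).
\end{equation}
Here $h_j\in\cB(\cE^N)$, where $N$ is the number of words of length at most $d$, and $\norm{h_j}$ is bounded by a constant depending only on $g$, $R$ and $\delta$.
\end{thm}

The middle factor is constant in the theorem of Helton and McCullough \cite{h,m} and linear in the convex Positivstellensatz \cite{hkm,jkm}. By Theorem \ref{main}, one quadratic term is enough near every bounded class.

On an open set one factorization works up to the boundary. We write $T>0$ if the operator $T$ is nonnegative and invertible.

\begin{thm}\label{open}
Let $p$ and $f$ be hermitian matrix polynomials. Let $\cU\neq\emptyset$ be the class of all tuples $X$, or of all matrix tuples $X$, with $p(X)>0$. Then $f(X)\geq0$ for all $X\in\cU$ if and only if $f=y^*hy$ for matrix polynomials $y$ and $h=h^*$ such that $h(X)>0$ for all $X\in\cU$.
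\end{thm}

We turn to sums of squares. Fix a hermitian matrix polynomial $p$. Let $\cK(p)$ be the class of all tuples with $p(X)\geq0$, and let $Q(p)$ be the set of all
$$a^*a+b^*(I\otimes p)b,$$
where $a,b$ are operator polynomials and $I$ is the identity of an auxiliary Hilbert space. If such an element is a matrix polynomial, $a$ and $b$ can be taken to be matrix polynomials. We write $Q_D(p)$ if $\deg a,\deg b\leq D$ is required. In the next two theorems we assume that $\cK(p)\neq\emptyset$ and that $p$ is \emph{archimedean}, that is, $R^2-\sum_jx_j^2\in Q(p)$ for some $R\geq1$. Then $\cK(p)$ is a bounded class. The seminorm $\sup_{X\in\cK(p)}\norm{f(X)}$ on $\cP$ defines a $C^*$-algebra $C^*(p)$.

A \emph{zero} of a hermitian matrix polynomial $\ell$ is a pair $(X,\xi)$ with $X\in\cK(p)$, $\norm{\xi}=1$ and $\ell(X)\xi=0$. It is a \emph{local minimum} if $\langle\ell(Y)\zeta,\zeta\rangle\geq0$ whenever $\norm{Y-X}$ and $\norm{\zeta-\xi}$ are small enough. Here $Y$ runs over all tuples on $\cH_X$.

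\begin{thm}\label{local}
For a hermitian matrix polynomial $f$ the following are equivalent:\\
(i) $f\in Q(p)$.\\
(ii) For some matrix polynomial $b$, the polynomial $f-b^*(I\otimes p)b$ is nonnegative near $\cK(p)$.\\
(iii) For some matrix polynomial $b$, the polynomial $f-b^*(I\otimes p)b$ is nonnegative on $\cK(p)$ and each of its zeros is a local minimum.
\end{thm}

In particular, in the Positivstellensatz of \cite{hm} strict positivity can be weakened to nonnegativity near $\cK(p)$.

Theorem \ref{local} also applies to a $*$-algebra $\cA=\cP/(r_1,\dots,r_k)$ with hermitian relations $r_i$. Take $p=\mathrm{diag}(r_1,-r_1,\dots,r_k,-r_k)$. By polarization, $Q(p)$ contains all hermitian elements of the ideal $(r_1,\dots,r_k)$. This $p$ is archimedean if, for example, $\cA$ is generated by isometries or unitaries. In the archimedean case we obtain:

\smallskip
\emph{A hermitian element of $\cA$ which is nonnegative in all $*$-representations is a sum of hermitian squares if and only if it has a hermitian representative in $\cP$ all of whose zeros are local minima.}
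\smallskip

This criterion may be compared with Scheiderer's local--global principle \cite{sc} for commutative rings. The last theorem concerns degrees and operator coefficients.

\begin{thm}\label{degree}
For $\delta>0$ and $n,d\in\dN$ there is $D$ such that $Q_D(p)$ contains every hermitian $n\times n$ matrix polynomial of degree at most $2d+1$ which is nonnegative on $\cK(p)^\delta$. Moreover, the following are equivalent:\\
(i) $C^*(p)$ has the local lifting property.\\
(ii) For each $\delta>0$ there is $c$ such that, for all $d$, every hermitian operator polynomial of degree at most $2d+1$ which is nonnegative on $\cK(p)^\delta$ lies in $Q_{d+c}(p)$.\\
(iii) Every hermitian operator polynomial which is nonnegative near $\cK(p)$ lies in $Q(p)$.
\end{thm}

Condition (i) holds when $C^*(p)$ is nuclear. It fails for the full $C^*$-algebra of $SL_3(\dZ)$, see \cite{isw}.

In Theorem \ref{main} the implication (i)$\to$(ii) holds because $h$ is uniformly continuous on bounded sets of tuples. The converse is proved in Section 2, and the other theorems are derived in Section 3. In Section 4 we show that the theorem of \cite{ss} does not extend to two commuting isometries.

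Hilbert spaces carrying tuples or coefficients are separable. For an operator polynomial $f$ we put $\norm{f}=\max_w\norm{f_w}$.

\section{Proof of the Main Implication}

The proof follows the scheme of separation and GNS construction used in \cite{m,hmp,hkm}. It needs three lemmas. The first one takes the place of convexity: it turns an approximate solution of a truncated moment problem into an exact one by a perturbation of small norm.

Put $\wh x_0=1$, $\wh x_j=x_j$ for $1\leq j\leq g$, and $\wh x_{g+1}=\sum_jx_j^2$. For a tuple $X$ let $\wh X=(X_1,\dots,X_g,\sum_jX_j^2)$. Set
$$\omega(\eta)=\eta+\sqrt{(1+g+2gR)\eta}.$$

\begin{lemma}\label{correct}
Let $X$ be a tuple with $\norm{X}\leq R$ and let $P$ be the projection onto a finite dimensional subspace $E\subseteq\cH_X$. Let $B_1,\dots,B_{g+1}$ be selfadjoint operators on $E$ such that
$$\Vert B_j-P\wh X_j|_E\Vert\leq\eta\leq1,\qquad j=1,\dots,g+1,$$
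and put $B=(B_1,\dots,B_g)$. Let $\xi=(u_1,\dots,u_n)\in E^n$, and let $E_0$ be the span of the vectors $w(B)u_l$ with $|w|<d$. Suppose that
\begin{equation}\label{flat}
\langle B_{g+1}a,a\rangle=\sum_{j=1}^g\norm{B_ja}^2\quad\text{for all }a\in E_0.
\end{equation}
Then there is a tuple $Y$ on $\cH_X$ such that $\norm{Y-X}\leq\omega(\eta)$ and
$$\langle f(Y)\xi,\xi\rangle=\langle f(B)\xi,\xi\rangle$$
for all $f\in M_n(\dC)\otimes\cP$ of degree at most $2d+1$.
\end{lemma}

\begin{proof}
For a unit vector $a\in E_0$, (\ref{flat}) gives
\begin{align*}
\sum_{j=1}^g\norm{(I-P)X_ja}^2&=\langle\wh X_{g+1}a,a\rangle-\sum_{j=1}^g\norm{PX_ja}^2\\
&\leq\eta+\sum_{j=1}^g\big(\norm{B_ja}^2-\norm{PX_ja}^2\big)\leq\eta+g(2R\eta+\eta^2).
\end{align*}
Let $P_0$ be the projection onto $E_0$ and put $D_j=(I-P)X_jP_0$. Then $\norm{D_j}^2\leq(1+g+2gR)\eta$. Since $D_j$ maps $E$ into $E^\perp$ and vanishes on $E^\perp$, we have $\Vert D_j+D_j^*\Vert=\norm{D_j}$. Hence
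$$Y_j=X_j+(B_jP-PX_jP)-D_j-D_j^*$$
defines a tuple with $\norm{Y-X}\leq\omega(\eta)$. It satisfies $PY_j|_E=B_j$ and $(I-P)Y_jP_0=0$, so $Y_j=B_j$ on $E_0$. By induction, $w(Y)u_l=w(B)u_l$ for $|w|\leq d$. A nonempty word of length at most $2d+1$ has the form $w=w_1^*x_jw_2$ with $|w_1|,|w_2|\leq d$. Therefore
$$\langle w(Y)u_l,u_k\rangle=\langle Y_jw_2(B)u_l,w_1(B)u_k\rangle=\langle w(B)u_l,u_k\rangle,$$
and the assertion follows.
\end{proof}

For the rest of this section we fix $\cK$, $\delta$ and $d$, and we choose $\ve\in(0,\frac12]$ with $\omega(2\ve)\leq\delta$. Let $\cL$ be the class of all $(g+1)$-tuples $Z$ of selfadjoint operators such that $\Vert Z-\wh X\Vert\leq\ve$ for some $X\in\cK$. This class is closed under finite direct sums. For $h$ of the form (\ref{pencil}) with selfadjoint coefficients we write
$$h[Z]=h_0\otimes I+\sum_{j=1}^{g+1}h_j\otimes Z_j,$$
so that $h(X)=h[\wh X]$. We call $h$ \emph{admissible} if $h[Z]\geq0$ for all $Z\in\cL$. Adding $\pm\ve I$ to one entry of $\wh X$, we see that an admissible $h$ satisfies
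\begin{equation}\label{harnack}
\pm\ve\,h_j\otimes I\leq h(X),\qquad X\in\cK,\quad j=1,\dots,g+1.
\end{equation}

Let $v\in\cB(\cE,\cE^N)\otimes\cP$ be the column with entries $I_\cE\otimes w$, $|w|\leq d$. The next proof extracts coefficients by means of truncated creation operators, a device also used in \cite{jkm}.

\begin{lemma}\label{proper}
There is a constant $\kappa$, independent of $\cE$, such that $\norm{h}\leq\kappa\norm{v^*hv}$ for all admissible $h$ with coefficients in $\cB(\cE^N)$.
\end{lemma}

\begin{proof}
First let $\cE=\dC$. The admissible $h$ form a closed cone in a finite dimensional space. By compactness it is enough to show that $v^*hv=0$ implies $h=0$.

Take $X\in\cK$ and let $X'=X\otimes I_N\in\cK$ be the direct sum of $N$ copies of $X$. If a tuple $Y$ is close to $X'$, then $2\wh Y-\wh{X'}\in\cL$, so $2h(Y)\geq h(X')\geq0$. Since $v(Y)^*h(Y)v(Y)=0$, we obtain $h(X')v(Y)=0$. The left hand side is a polynomial along each real line through $X'$. Hence the identity holds for \emph{all} tuples $Y$ on $\cH_X\otimes\dC^N$.

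Index the standard basis $(e_w)$ of $\dC^N$ by the words of length at most $d$. Put $L_je_w=e_{x_jw}$ for $|w|<d$ and $L_je_w=0$ for $|w|=d$, and let $F_j=L_j+L_j^*$. Choosing $Y_j=I\otimes F_j$, we get
$$\sum_{|w|\leq d}\big(h(X)(e_w\otimes\varphi)\big)\otimes w(F)e_\emptyset=0,\qquad\varphi\in\cH_X.$$
The vector $w(F)e_\emptyset$ is $e_w$ plus a combination of basis vectors with shorter index, so these vectors are linearly independent. Thus $h(X)=0$. By (\ref{harnack}), $h_j=0$ for $j\geq1$, and then $h_0=0$. This gives a constant $\kappa_1$ for $\cE=\dC$.

For general $\cE$ and a unit vector $\gamma\in\cE$, the compression of $h$ to $(\dC\gamma)^N$ is admissible. By the scalar case, each of the $N^2$ blocks of each $h_j$ has numerical radius at most $\kappa_1\norm{v^*hv}$. So we can take $\kappa=2N\kappa_1$.
\end{proof}

\begin{lemma}\label{normal}
Each admissible $h$ can be written as $h=T^*kT$, where $T$ is a bounded operator, $k=k^*$ is of the form (\ref{pencil}) on the same space, $k(X)\geq I$ for $X\in\cK$, and $\norm{k}$ is bounded in terms of $g$, $R$ and $\ve$.
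\end{lemma}

\begin{proof}
Choose $X^0\in\cK$ and a unit vector $\varphi\in\cH_{X^0}$. Put $\beta_j=\langle\wh{X^0}_j\varphi,\varphi\rangle$ and $G=h_0+\sum_{j=1}^{g+1}\beta_jh_j$. By (\ref{harnack}), $\pm\ve h_j\leq G$. Hence $G\geq0$ and $h_j=G^{1/2}m_jG^{1/2}$ with selfadjoint operators $m_j$ of norm at most $1/\ve$ which vanish on $\Ker G$. Thus
$$h=G^{1/2}mG^{1/2},\quad\text{where}\quad m=I+\sum_{j=1}^{g+1}m_j(\wh x_j-\beta_j).$$
Let $s=\ve/(2gR^2)$ and $t=s/(1+s)$. For $X\in\cK$ we have $\wh X+s(\wh X-\beta I)\in\cL$, so $h(X)\geq tG\otimes I$. This means that $m(X)\geq tI$ on $(\Ker G)^\perp\otimes\cH_X$. On $\Ker G\otimes\cH_X$ we have $m(X)=I$. Now take $k=m/t$ and $T=(tG)^{1/2}$.
\end{proof}

We can now prove the implication (ii)$\to$(i) and the supplement of Theorem \ref{main}. Suppose that $f$ is nonnegative on $\cK^\delta$. By Lemma \ref{normal} it suffices to find an admissible $h$ with $f=v^*hv$.

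First let $\cE=\dC^n$. Let $\cC$ be the convex cone of admissible $h$ with coefficients of size $Nn$, and put $\cS=\{v^*hv:h\in\cC\}$. This is a convex cone in the real space of hermitian $n\times n$ matrix polynomials of degree at most $2d+2$. By (\ref{harnack}), $\cC\cap-\cC=\{0\}$. Lemma \ref{proper} therefore shows that $\cS$ is closed and that $\cS\cap-\cS=\{0\}$.

Assume that $f\notin\cS$. Then there is a real linear functional $\lambda$ with $\lambda\geq0$ on $\cS$ and $\lambda(f)<0$. Since $\cS$ is closed and contains no line, some functional is strictly positive on $\cS\setminus\{0\}$. Adding a small multiple of it, we may assume that $\lambda$ itself has this property. We extend $\lambda$ complex linearly.

Let $E$ be the space of rows of $n$ polynomials of degree at most $d$. The rows $a_1,\dots,a_{Nn}$ of $v$ form a basis of $E$. Constant nonnegative matrices are admissible, so $a^*a\in\cS\setminus\{0\}$ for $0\neq a\in E$. Hence $\langle a,b\rangle=\lambda(b^*a)$ is a scalar product on $E$. Define selfadjoint operators $B_0=I,B_1,\dots,B_{g+1}$ on $E$ by
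$$\langle B_ja,b\rangle=\lambda(b^*\wh x_ja),$$
and put $B=(B_1,\dots,B_g)$. If $\deg a<d$, then $B_ja=x_ja$ for $1\leq j\leq g$, and $a$ satisfies the equation in (\ref{flat}). Let $u_1,\dots,u_n\in E$ be the constant unit rows and $\xi=(u_1,\dots,u_n)$. Then $w(B)u_l=wu_l$ for $|w|\leq d$, so the space $E_0$ of Lemma \ref{correct} consists of the rows of degree less than $d$. Splitting words as in that lemma, we get $\langle w(B)u_l,u_k\rangle=\lambda(u_k^*wu_l)$ for $|w|\leq2d+1$. Therefore
\begin{equation}\label{neg}
\langle f(B)\xi,\xi\rangle=\lambda(f)<0.
\end{equation}

Next we approximate the $B_j$ by compressions. This step is a form of the matricial bipolar theorem \cite{ew}. For a family $\Gamma=(\Gamma_0,\dots,\Gamma_{g+1})$ of selfadjoint operators on $E$ put
$$(h,\Gamma)=\sum_{j=0}^{g+1}\sum_{k,l=1}^{Nn}(h_j)_{kl}\langle\Gamma_ja_l,a_k\rangle.$$
This is a nondegenerate pairing of real vector spaces. Let $\cD$ be the set of all families
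$$\Gamma=(W^*W,W^*Z_1W,\dots,W^*Z_{g+1}W),$$
where $Z\in\cL$ and $W$ is a linear map from $E$ to the space of $Z$. As $\cL$ is closed under direct sums, $\cD$ is a convex cone. For such a $\Gamma$ we have $(h,\Gamma)=\langle h[Z]\zeta,\zeta\rangle$ with $\zeta=(Wa_1,\dots,Wa_{Nn})$, and every vector $\zeta$ arises from some $W$. Thus $\cC$ is the dual cone of $\cD$. For $h\in\cC$ we have
$$\big(h,(B_0,\dots,B_{g+1})\big)=\lambda(v^*hv)\geq0.$$
Hence $(I,B_1,\dots,B_{g+1})$ belongs to the closure of $\cD$.

In an approximating sequence $W^*W$ tends to $I$, so we may replace $W$ by the isometry $W(W^*W)^{-1/2}$. Consequently there are $Z\in\cL$ and an isometry $W$ with $\norm{W^*Z_jW-B_j}\leq\ve$ for all $j$. For a suitable $X\in\cK$ this gives $\Vert W^*\wh X_jW-B_j\Vert\leq2\ve$. We identify $E$ with $WE\subseteq\cH_X$ and apply Lemma \ref{correct} with $\eta=2\ve$. By (\ref{neg}) we obtain $Y\in\cK^\delta$ with $\langle f(Y)\xi,\xi\rangle<0$. This contradiction shows that $f\in\cS$.

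Now let $\cE$ be arbitrary, and let $\Pi_i$ be finite rank projections increasing to $I_\cE$. By the matrix case, $\Pi_if\Pi_i=v^*h^{(i)}v$ with admissible $h^{(i)}$, extended by zero to $\cE^N$. Lemma \ref{proper} gives $\Vert h^{(i)}\Vert\leq\kappa\norm{f}$. Along a subsequence the coefficients of $h^{(i)}$ converge in the weak operator topology. The limit $h$ is admissible and satisfies $f=v^*hv$. This completes the proof of Theorem \ref{main}.

\section{Proofs of the Positivstellens\"atze}

\begin{proof}[Proof of Theorem \ref{open}]
Sufficiency is clear. Suppose that $f$ is nonnegative on $\cU$, has size $n$ and has degree at most $2d+1$. For large $k\in\dN$,
$$\cK_k=\{X\in\cU:\norm{X}\leq k,\ p(X)\geq k^{-1}I\}$$
is a bounded class. These classes increase to $\cU$, and $f$ is nonnegative near each of them.

Let $J_k$ be the set of rows $r$ of $n$ polynomials of degree at most $d$ such that $f-\tau r^*r$ is nonnegative near $\cK_k$ for some $\tau>0$. The $J_k$ are finite dimensional vector spaces and they decrease. So they are equal to a fixed space $J$ for all $k\geq k_0$. Let $a$ be a matrix polynomial whose rows span $J$.

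Fix $k\geq k_0$. For small $\tau>0$ the polynomial $f-\tau a^*a$ is nonnegative near $\cK_k$. By Theorem \ref{main} it equals $y_k^*h_ky_k$, where $\deg y_k\leq d$ and $h_k\geq I$ on $\cK_k$. Then $f-\frac12y_k^*y_k$ is nonnegative near $\cK_k$, so the rows of $y_k$ lie in $J$. Hence $y_k=C_ka$ with a constant matrix $C_k$, and
$$f=a^*(\tau I+C_k^*h_kC_k)a.$$
If $J=\{0\}$, then $f=0$ and there is nothing to prove.

By a theorem of Cohn \cite{co}, submodules of free $\cP$-modules are free. Let the rows of $y$ be a basis of the left $\cP$-module generated by $J$. There are matrix polynomials $c,c'$ with $a=cy$ and $y=c'a$. Since the rows of $y$ are left linearly independent, $c'c=I$. Thus
$$f=y^*h^{(k)}y,\quad\text{where}\quad h^{(k)}=c^*(\tau I+C_k^*h_kC_k)c,$$
and $h^{(k)}(X)\geq\tau c(X)^*c(X)>0$ for $X\in\cK_k$.

Finally, if $y^*qy=0$ for a matrix polynomial $q$, then $y^*q=0$ by the independence of the rows of $y$. Taking adjoints gives $q^*y=0$, so $q=0$. Therefore $h=h^{(k)}$ does not depend on $k$, and $h(X)>0$ for all $X\in\cU$.
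\end{proof}

For the remaining theorems we use two known results. A \emph{quadratic module} of a unital complex $*$-algebra is a set $M$ of hermitian elements with $1\in M$, $M+M\subseteq M$ and $a^*Ma\subseteq M$ for all $a$. It is \emph{archimedean} if for each $a$ there is $t>0$ with $t-a^*a\in M$. It is enough to check this on generators of the $*$-algebra.

\smallskip
\noindent(A) \emph{Let $M$ be archimedean and $h=h^*$. If $\pi(h)\geq0$ for all $*$-representations $\pi$ by bounded operators which are nonnegative on $M$, then $h+t\in M$ for all $t>0$.} See \cite[Section 5]{s} or \cite{oz}.

\smallskip
\noindent(B) \emph{A unital $C^*$-algebra has the local lifting property if and only if its minimal and maximal tensor products with $\cB(l^2)$ coincide.} See \cite{ki}.

\begin{lemma}\label{strict}
Let $p$ be archimedean with $\cK(p)\neq\emptyset$, let $C>0$, and let $\cG$ be a Hilbert space. Suppose that $\dim\cG<\infty$ or that $C^*(p)$ has the local lifting property. Then there is $c$ such that $Q_c(p)$ contains all hermitian $h\in\cB(\cG)\otimes\cP$ with $\deg h\leq2$, $\norm{h}\leq C$ and $h\geq I$ on $\cK(p)$.
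\end{lemma}

\begin{proof}
Otherwise there are such polynomials $h^{(i)}\notin Q_i(p)$, $i\in\dN$. Let $h$ be their direct sum. Its coefficients belong to the $C^*$-algebra
$$\fB=l^\infty(\dN,\cB(\cG))\ \text{ if }\dim\cG<\infty,\qquad\fB=\cB(l^2(\dN,\cG))\ \text{ otherwise}.$$
We have $h\geq1$ in $\fB\otimes_{\min}C^*(p)$. This tensor product equals the maximal one, by nuclearity of $\fB$ in the first case and by (B) in the second.

Let $M$ be the quadratic module of $\fB\otimes\cP$ consisting of finite sums of elements $a^*a$ and $b^*(1\otimes p)b$, where $a\in\fB\otimes\cP$ and $b$ is a column over $\fB\otimes\cP$. It is archimedean. If a $*$-representation $\pi$ is nonnegative on $M$, then the operator matrix $\pi(1\otimes p)$ is nonnegative, as one sees on each cyclic subrepresentation. So $\pi$ comes from a representation of $\fB\otimes_{\max}C^*(p)$, and $\pi(h-1)\geq0$.

By (A), $h\in M$. Hence $h\in Q_i(p)$ for some $i$. Compression to the $i$-th summand gives $h^{(i)}\in Q_i(p)$, a contradiction.
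\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $f$ have degree at most $2d+1$ and be nonnegative on $\cK(p)^\delta$. Write $f=y^*hy$ as in Theorem \ref{main}, with $\deg y\leq d$ and $\norm{h}\leq C$, where $C\geq1$ depends only on $g$, $R$ and $\delta$. If $h\in Q_c(p)$, then $f\in Q_{d+c}(p)$. So the first assertion follows from Lemma \ref{strict} with $\cG=\dC^{Nn}$. The implication (i)$\to$(ii) follows from the same lemma with $\cG=l^2$, applied to $h\oplus I_{l^2}$. Clearly, (ii) implies (iii).

Assume (iii). Let $u\in\cB(l^2)\otimes\cP$ and let $t$ exceed the norm of $u$ in $\cB(l^2)\otimes_{\min}C^*(p)$. Then $t^2-u^*u$ is nonnegative near $\cK(p)$, so it equals $a^*a+b^*(I\otimes p)b$. After embedding the auxiliary spaces into $l^2$, this identity shows that $t^2-u^*u\geq0$ in $\cB(l^2)\otimes_{\max}C^*(p)$. Thus the two norms coincide, and (i) follows from (B).
\end{proof}

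\begin{proof}[Proof of Theorem \ref{local}]
The implications (i)$\to$(ii)$\to$(iii) are obvious, and (ii)$\to$(i) follows from the first assertion of Theorem \ref{degree}.

Let $\ell=f-b^*(I\otimes p)b$ be as in (iii), of size $n$ and degree at most $2d+1$. Assume that $\ell$ is not nonnegative near $\cK(p)$. Then there are $X^{(i)}\in\cK(p)$, tuples $Y^{(i)}$ with $\Vert Y^{(i)}-X^{(i)}\Vert\to0$, and unit vectors $\xi_i=(u_{i1},\dots,u_{in})$ such that $\langle\ell(Y^{(i)})\xi_i,\xi_i\rangle<0$.

Let $E^{(i)}$ be the span of the vectors $w(Y^{(i)})u_{il}$, $|w|\leq d$, and let $B_j^{(i)}$ be the compression of $\wh{Y^{(i)}}_j$ to $E^{(i)}$. The operators $Y^{(i)}_j$ map the vectors $w(Y^{(i)})u_{il}$ with $|w|<d$ into $E^{(i)}$. Hence (\ref{flat}) holds for these data, and
$$\langle\ell(B^{(i)})\xi_i,\xi_i\rangle=\langle\ell(Y^{(i)})\xi_i,\xi_i\rangle<0.$$

Since $\dim E^{(i)}\leq Nn$, we can pass to a subsequence and identify all $E^{(i)}$ isometrically with one space $E$. Compressing the representation given by $X^{(i)}$ yields a unital completely positive map $C^*(p)\to\cB(E)$. Along a further subsequence these maps converge pointwise and $\xi_i\to\xi$ in $E^n$. By Stinespring's theorem the limit map is the compression of some $X\in\cK(p)$ with $E\subseteq\cH_X$. Then $B^{(i)}_j$ converges to the compression of $\wh X_j$.

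For large $i$, Lemma \ref{correct} provides tuples $\tilde Y^{(i)}$ on $\cH_X$ with $\Vert\tilde Y^{(i)}-X\Vert\to0$ and $\langle\ell(\tilde Y^{(i)})\xi_i,\xi_i\rangle<0$. As $\ell(X)\geq0$, it follows that $\ell(X)\xi=0$. So $(X,\xi)$ is a zero which is not a local minimum, contrary to (iii). This proves (iii)$\to$(ii).
\end{proof}

\section{Concluding Remarks}

1. Every nonnegative element is a sum of hermitian squares in the algebra of one isometry \cite{hmp,ss} and in the algebra of two commuting unitaries \cite{sc}, in the latter case also with matrix coefficients \cite{dkmv}. These results have no common generalization. In particular, the local condition in Theorem \ref{local} is a real restriction already for the algebra
$$\cA_2=\dC\langle s_1,s_2,s_1^*,s_2^*\mid s_1^*s_1=s_2^*s_2=1,\ s_1s_2=s_2s_1,\ s_1^*s_2^*=s_2^*s_1^*\rangle.$$

\emph{Put $c_j=1-s_j^*$. The element}
$$f=32\,(c_1^2)^*c_1^2+32\,(c_2^2)^*c_2^2-(c_1c_2)^*c_1c_2$$
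\emph{is nonnegative in every $*$-representation of $\cA_2$. It is not a sum of hermitian squares, not even after the relation $s_2s_2^*=1$ is added.}

To prove nonnegativity, let $a=\sqrt{1-z_1}$ and $b=\sqrt{1-z_2}$ on the open bidisc. Both have argument in $(-\frac\pi4,\frac\pi4)$, so $|a+b|\geq\max(|a|,|b|)$. The holomorphic functions
$$\varphi_1=\frac{b^2(a+3b)}{(a+b)^3},\qquad\varphi_2=\frac{a^2(b+3a)}{(a+b)^3}$$
are therefore bounded by $4$. They satisfy
$$(1-z_1)(1-z_2)=\varphi_1\cdot(1-z_1)^2+\varphi_2\cdot(1-z_2)^2.$$
Given a $*$-representation $\pi$, substitute $z_j=r\pi(s_j^*)$ with $r<1$, apply And\^o's inequality \cite{an}, and let $r\to1$. We obtain
$$\norm{\pi(c_1c_2)u}\leq4\norm{\pi(c_1^2)u}+4\norm{\pi(c_2^2)u}$$
for all vectors $u$, so $\pi(f)\geq0$. For scalar $\pi(s_2)$ this is, up to the constant, Kato's inequality for dissipative operators \cite{ka}.

Now let $S$ be the unilateral shift. For $t\in\dR$ define $\pi_t(s_1)=S$ and $\pi_t(s_2^*)=e^{it}I$. Suppose that there are $y_1,\dots,y_m\in\cA_2$ with $\pi_t(f)=\sum_i\pi_t(y_i)^*\pi_t(y_i)$ for all $t$.

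For $0<\alpha<1$ the vector $k_\alpha=((1-\alpha)^n)_{n\geq0}$ satisfies $\pi_t(c_1)k_\alpha=\alpha k_\alpha$. Each $\pi_t(y_i)$ is a finite combination of operators $S^kS^{*l}$ whose coefficients are trigonometric polynomials in $t$. Hence every entry of $\pi_t(y_i)k_\alpha$ is an entire function of $(\alpha,t)$, and from some fixed index $n_0$ on the entries form a geometric sequence with ratio $1-\alpha$. Collect the entries of index $n_0$, for all $i$, in a vector $q(\alpha,t)$, and the earlier entries in a vector $r(\alpha,t)$. Compute $\langle\pi_t(f)k_\alpha,k_\beta\rangle$ in two ways and multiply by $1-(1-\alpha)(1-\beta)$. With $\tau=|1-e^{it}|^2$ this gives
\begin{multline*}
32(\alpha^2\beta^2+\tau^2)-\alpha\beta\tau\\
=\langle q(\alpha,t),q(\beta,t)\rangle+(\alpha+\beta-\alpha\beta)\langle r(\alpha,t),r(\beta,t)\rangle.
\end{multline*}
By analyticity the identity holds for all real $\alpha,\beta,t$. At the origin the first term on the right vanishes to even order and the second to odd order, unless they are zero. So their lowest order terms cannot cancel. The left side has order four. Hence $q$ starts with a quadratic form $A\alpha^2+B\alpha t+Ct^2$, and
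$$32(\alpha^2\beta^2+t^4)-\alpha\beta t^2=\langle A\alpha^2+B\alpha t+Ct^2,A\beta^2+B\beta t+Ct^2\rangle.$$
The coefficient of $\alpha\beta t^2$ yields $\norm{B}^2=-1$, which is impossible.

\smallskip
2. The form of Theorem \ref{main} cannot be improved in the following two respects. Let $g=1$. The polynomial $x$ is nonnegative on $\cK=\{0\leq X\leq I\}$, but it has no factorization (i), so the neighbourhood is needed. The polynomial $x^2-\frac12$ is nonnegative near $\cK=\{X^2=I\}$. A linear $h$ which is positive at $\pm1$ is also positive at $0$, so the quadratic term is needed.

The theorem has no analogue for commuting variables and scalar points. The Motzkin form is nonnegative on $\dR^3$. If it were equal to $y^*hy$ with $h(0)>0$, comparison of lowest order terms would make it a sum of squares.

\smallskip
3. The paper \cite{hkm} also contains a nonconvex Positivstellensatz. It concerns constraints $1-s^*s\geq0$ and uses a stronger positivity test which is adapted to the degree of the certificate. Splitting off the zeros in order to apply a strict Positivstellensatz is also the strategy of \cite{dkmv} for commutative surfaces. The role of the maximal tensor product for strictly positive polynomials with operator coefficients appears in \cite{jklm} for products with group algebras.

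\smallskip
4. The constant in Theorem \ref{main} can be read off from Lemma \ref{normal}. The numbers $D$ and $c$ in Theorem \ref{degree} come from an indirect argument and are not explicit. Theorem \ref{local} characterizes individual sums of squares. It does not classify the $*$-algebras in which every nonnegative element is a sum of squares, and it does not apply to algebras with unbounded generators, such as the Weyl algebras.

\end{document}
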